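\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Dehn invariants and scissors congruence]{Dehn invariants of lattice cones and scissors congruence of rational polytopes}
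\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct Dehn invariants for rational polytopes under the affine unimodular group and prove that they are complete up to torsion, in every dimension. They are the polar parts, at the roots of unity, of a universal version of the exponential sum on lattice cones. They identify the scissors congruence group, tensored with $\Q$, with a direct sum of explicit finite dimensional spaces. Two full dimensional rational polytopes which contain points of all denominators have the same invariants if and only if $m$ copies of the first are equidecomposable with $m$ copies of the second. Here $m$ depends only on the dimension and on a bound for the denominators of the vertices. When these denominators are at most $4$, one copy is enough and the Ehrhart function alone decides. The bound $4$ is sharp.
\end{abstract}

\subjclass[2020]{52B45, 52B20, 11H06, 11F67}

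\keywords{lattice cones, subdivision property, scissors congruence, Dehn invariants, Ehrhart series, modular symbols}

\maketitle

\tableofcontents

\section{Introduction}

The exponential sum on a lattice cone is the basic object of the local Euler-Maclaurin formula \cite{BV}. Guo, Paycha and Zhang \cite{GPZ} recover that formula from two features of the sum: it is additive under subdivisions, and it splits into a holomorphic part and a polar part. On the cone over a rational polytope, the exponential sum specializes to the Ehrhart series, which is moreover invariant under the group
$$G=\GL_n(\Z)\ltimes\Z^n .$$
One would like to know all the functions which are additive under subdivisions and invariant under $G$, and to know what they determine. This is Hilbert's third problem in the geometry of the lattice.

Two subsets $P$ and $Q$ of $\R^n$ are {\bf equidecomposable}, written $P\approx Q$, if $P$ can be partitioned into finitely many relatively open rational simplices which, after being moved by elements of $G$, partition $Q$. They are {\bf equicomplementable} if they become equidecomposable when the same finite union of such simplices is added to both as a disjoint summand. The first notion goes back to Greenberg \cite{Gr} and Kantor \cite{Ka}. For polytopes with integral vertices the problem is solved.
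\smallskip

\noindent
{\bf Theorem} \cite{LTT}
{\it Two lattice polytopes in $\R^n$ are equidecomposable if and only if they have the same Ehrhart polynomial.}
\smallskip

The corresponding statement on valuations is due to Betke and Kneser \cite{BK}, and dimensions two and three were treated in \cite{Gr,EHS}. For rational polytopes the Ehrhart function is not enough \cite{EHS,TW1}. Turner and Wu \cite{TW1,TW2} found a further invariant and a criterion for polygons. Hrushovski and Kazhdan \cite{HK} studied a Grothendieck ring of polytopes in which the ambient dimension is allowed to grow. In a fixed dimension, Haase and McAllister \cite[Section~1 and Problem~4.5]{HM} asked for invariants that would do for $G$ what the volume and the Dehn invariant do in Sydler's theorem \cite{Sy}.

We give such a system in all dimensions. Let $K_n$ be the Grothendieck group of equidecomposability classes in $\R^n$. For $N\geq 1$ and $0\leq k\leq n$ we define a group $\calt_{n-k}(N)$ by an explicit finite presentation (Definition~\ref{de:T}), and a computable invariant $\delta_{N,k}$ with values in $\calt_{n-k}(N)\otimes\Q$ (Definition~\ref{de:dehn}). Call a rational polytope {\bf full} if it has dimension $n$ and contains a point of every denominator. This holds for any $n$-dimensional rational polytope containing two lattice points. We write $P^{\sqcup m}$ for a disjoint union of $m$ copies of $P$.
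\smallskip

\noindent
{\bf Main Theorem.}
{\it Let $n\geq 1$.
\begin{enumerate}
\item The invariants $\delta_{N,k}$ give an isomorphism
$$K_n\otimes\Q\ \cong\ \bigoplus_{N\geq 1}\ \bigoplus_{k=0}^n\ \calt_{n-k}(N)\otimes\Q .$$
\item For each $d\geq 1$ there is a computable integer $m=m(n,d)\geq 1$ with the following property. Two rational polytopes $P,Q\subset\R^n$ whose vertices have denominators at most $d$ have the same invariants if and only if $P^{\sqcup m}$ and $Q^{\sqcup m}$ are equicomplementable. If $P$ is full, this holds if and only if $P^{\sqcup m}\approx Q^{\sqcup m}$.
\item For $d\leq 4$ we have $m=1$, and the invariants of $P$ and $Q$ agree if and only if their Ehrhart functions agree. The latter equivalence fails for $d=5$, in every dimension.
\end{enumerate}}
\smallskip

Part (a) classifies all the $G$-invariant valuations on rational polytopes with values in a $\Q$-vector space (Corollary~\ref{co:val}), which is the Betke-Kneser theorem for rational polytopes. Part (c) contains the theorem of \cite{LTT} as the case $d=1$.

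The first step is to describe $K_n$ by generators and relations (Theorem~\ref{thm:symbol}). We attach to each smooth lattice cone a monomial which records the heights of its generators. The weak factorization theorem \cite{Mo,Wl} then reduces all subdivisions to one quadratic relation. Symbols of this kind are used in birational geometry by Kontsevich, Pestun and Tschinkel \cite{KPT}.

The resulting algebra is not determined by its Ehrhart series. We show that its elements nevertheless have a Laurent expansion at each root of unity, with coefficients in a universal algebra in place of the cyclotomic field (Proposition~\ref{pp:laurent}). The invariants are the polar parts of these expansions. Their completeness (Theorem~\ref{thm:complete}) is a partial fraction decomposition. Its proof is modelled on Milnor's computation of the $K$-theory of a rational function field \cite{Mi}, with the height in the role of the degree.

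To pass from $K_n$ to actual dissections we adapt the cancellation argument of Zylev \cite{Zy} (Theorem~\ref{thm:cancel}). For lattice polytopes the outcome of this step is already in \cite{LTT}, where a lattice segment is also used.

Two points are left open. We do not determine the torsion subgroup of $K_n$, which is the reason for the multiple $m$. We also do not decide whether fullness can be dropped from the last sentence of (b).

\section{Lattice cones and their symbols}

This section translates scissors congruence into a question about lattice cones, and derives a presentation of $K_n$.

\subsection{Rational polytopes and lattice cones}

Let $\calp_n$ be the family of finite unions of relatively open rational simplices in $\R^n$. It is closed under unions, intersections and differences. For $X,Y\in\calp_n$ we form $X\sqcup Y$ after moving $Y$ off $X$ by an integral translation. This makes $\calp_n/\!\approx$ a commutative monoid, and $K_n$ is its Grothendieck group. Thus $[X]=[Y]$ in $K_n$ if and only if $X$ and $Y$ are equicomplementable.

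Let $\Lambda=\Z^{n+1}$ and let $h:\Lambda\to\Z$ be the last coordinate, called the {\bf height}. The group $G$ is the stabilizer of $h$ in $\GL(\Lambda)$. The {\bf denominator} $\den(p)$ of $p\in\Q^n$ is the least $N\geq1$ with $Np\in\Z^n$. The vector $\hat p=\den(p)\,(p,1)$ is primitive in $\Lambda$ and has height $\den(p)$.

\begin{defn}
Let $\sigma$ be a rational simplex with vertices $p_0,\dots,p_k$. Its {\bf lattice cone} is the pair $(C,\Lambda\cap\lin C)$, where $C=\langle\hat p_0,\dots,\hat p_k\rangle$. The {\bf index} of $\sigma$ is the index of $\sum_i\Z\hat p_i$ in $\Lambda\cap\lin C$. The simplex is {\bf smooth} if its index is $1$.
\end{defn}

Every rational fan has a smooth subdivision \cite[Section~2.6]{Fu}. So for finitely many sets in $\calp_n$ there is a smooth triangulation of a large cube in which each of them is a union of open simplices.

The {\bf Ehrhart series} of $X\in\calp_n$ is $\Ehr_X(z)=\sum_{t\geq1}|tX\cap\Z^n|\,z^t$. It depends only on $[X]$. For an open smooth simplex $\sigma$ whose vertices have denominators $a_0,\dots,a_k$, it is the open exponential sum $S^o$ of \cite{GPZ}, restricted to the line spanned by $h$:
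\begin{equation}\label{eq:ehr}
\Ehr_\sigma(z)=\prod_{i=0}^k\frac{z^{a_i}}{1-z^{a_i}}.
\end{equation}

\subsection{The algebra of symbols}

We replace each factor in Eq.~\eqref{eq:ehr} by a variable, and add variables for the directions transverse to the simplex.

\begin{defn}
Let $R$ be the commutative ring with generators $x_a$, $a\geq1$, and $\theta_b$, $b\in\Z$, and relations
\begin{gather}
\theta_{-b}=\theta_b,\qquad \theta_b\theta_c=\theta_b\theta_{b+c},\qquad x_a\theta_b=x_a\theta_{a+b},\label{eq:R1}\\
x_ax_b=x_{a+b}\,(x_a+x_b+\theta_a).\label{eq:R2}
\end{gather}
A monomial is {\bf primitive} if its subscripts generate $\Z$. Let $R_n\subset R$ be spanned by the primitive monomials of degree $n+1$ which contain at least one factor $x_a$.
\end{defn}

In each relation, all the terms have the same degree, their subscripts generate the same subgroup of $\Z$, and either all or none of them contain a factor $x_a$. Hence $R_n$ is presented by the monomials in its definition and by the monomial multiples of the relations that involve them.

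Let $\sigma$ be an open smooth simplex with vertices $p_0,\dots,p_k$. Complete the vectors $v_i=\hat p_i$ to a basis $v_0,\dots,v_n$ of $\Lambda$ and define the {\bf symbol}
$$s(\sigma)=x_{h(v_0)}\cdots x_{h(v_k)}\,\theta_{h(v_{k+1})}\cdots\theta_{h(v_n)}\in R_n .$$
Two completions differ by a sequence of operations of three kinds: permuting the added vectors, changing the sign of one of them, and adding another basis vector to one of them. So Eq.~\eqref{eq:R1} shows that $s(\sigma)$ is well defined. It is invariant under $G$.

We use the following theorem of Morelli and W{\l}odarczyk.

\begin{theorem}[Weak factorization \cite{Mo,Wl,AMR}]\label{thm:wf}
Two smooth fans with the same support are connected by a finite sequence of smooth fans such that, of any two consecutive terms, one is the star subdivision of the other at the sum of the primitive generators of a cone.
\end{theorem}

\begin{theorem}\label{thm:symbol}
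The symbol extends to an isomorphism $s:K_n\to R_n$.
\end{theorem}

\begin{proof}
For positive integers $a_1,\dots,a_r$ define $\Phi_1=1$ and
$$\Phi_r=x_{a_1}\cdots x_{a_{r-1}}+(x_{a_r}+\theta_{a_r})\,\Phi_{r-1}.$$
Then $\Phi_r$ has one term for each proper subset $I$ of $\{1,\dots,r\}$. This term is the product of the $x_{a_i}$, $i\in I$, and of the $\theta_{a_j}$ for all $j\notin I$ except the smallest one. We claim that
\begin{equation}\label{eq:star}
x_{a_1}\cdots x_{a_r}=x_{a_1+\cdots+a_r}\,\Phi_r .
\end{equation}
This is trivial for $r=1$. With $b=a_1+\cdots+a_{r-1}$, the induction hypothesis and Eq.~\eqref{eq:R2} give
$$x_{a_1}\cdots x_{a_r}=x_bx_{a_r}\Phi_{r-1}=x_{b+a_r}(x_b+x_{a_r}+\theta_{a_r})\Phi_{r-1}=x_{b+a_r}\Phi_r .$$

Now consider the star subdivision of a smooth fan at $v=v_1+\cdots+v_r$, and let $a_i=h(v_i)$. It changes only the open cones which have $v_1,\dots,v_r$ among their generators. Such a cone is cut into the open cones obtained on replacing $v_1,\dots,v_r$ by $v$ and the $v_i$, $i\in I$, for the proper subsets $I$. Since $v$ together with all but one of the $v_i$ generates the same lattice as $v_1,\dots,v_r$, Eq.~\eqref{eq:star} says that the symbol of the cone is the sum of the symbols of its pieces.

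By Theorem~\ref{thm:wf}, for any open smooth simplex $\sigma$ and any smooth triangulation of its closure, $s(\sigma)$ is therefore the sum of the symbols of the open simplices contained in $\sigma$. For $X\in\calp_n$, let $s(X)$ be the sum of the symbols in a partition of $X$ into open smooth simplices. Two such partitions are refined by one smooth triangulation, so $s(X)$ is well defined. It is additive and $G$-invariant, and hence induces a map $K_n\to R_n$.

Conversely, take a primitive monomial $x_{a_0}\cdots x_{a_k}\theta_{a_{k+1}}\cdots\theta_{a_n}$ with $k\geq0$. There is a basis $v_0,\dots,v_n$ of $\Lambda$ with $h(v_i)=a_i$, and it is unique up to $G$. Send the monomial to the class of the open simplex whose cone is generated by $v_0,\dots,v_k$. The relations \eqref{eq:R1} only change the completion of the basis. The relation \eqref{eq:R2} is a star subdivision with $r=2$. So we obtain a map $R_n\to K_n$, which is inverse to $s$ on generators.
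\end{proof}

From now on we identify $K_n$ with $R_n$.

\subsection{Control of the heights}

A smooth subdivision usually introduces large denominators. They can be avoided by using signed decompositions, as in \cite{BK}.

\begin{prop}\label{pp:heights}
Let $H$ be either $\{1,\dots,d\}$ or the set of positive integers not divisible by $N$. Suppose that the denominators of the vertices of a rational polytope $P$ lie in $H$. Then $s(P)$ is an integral combination of monomials in which every factor $x_a$ has $a\in H$.
\end{prop}

\begin{proof}
Triangulating $P$ without new vertices and using inclusion-exclusion, we may assume that $P$ is a closed simplex $\sigma$, with vertices $p_i$. We argue by induction on the dimension and then on the index. If $\sigma$ is smooth, it is the disjoint union of its open faces and we are done. Otherwise there is a nonzero $u=\sum\lambda_i\hat p_i\in\Lambda$ with $0\leq\lambda_i<1$.

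We claim that there is $w=\sum\mu_i\hat p_i\in\Lambda$ with $|\mu_i|<1$ and $h(w)\in H$. For the first choice of $H$, subtract from $u$, one at a time, the vectors $\hat p_i$ with $\lambda_i\neq0$. The height goes from a positive to a negative value in steps of size at most $d$, so its last positive value lies in $H$. For the second choice, take $w=u$ if $N\nmid h(u)$. Otherwise take $w=\pm(u-\hat p_i)$ for some $i$ with $\lambda_i\neq0$, with the sign which makes the height positive.

Since $H$ is closed under taking divisors, we may assume that $w$ is primitive, say $w=\hat q$. For $\mu_i\neq0$, let $\sigma_i$ be obtained from $\sigma$ by replacing $p_i$ with $q$. Its index is $|\mu_i|$ times that of $\sigma$. The vectors $w$ and $\hat p_i$ satisfy a single linear relation, so the convex hull of $\sigma$ and $q$ has two triangulations, with maximal simplices
$$\{\sigma_i\,|\,\mu_i>0\}\qquad\text{and}\qquad\{\sigma\}\cup\{\sigma_i\,|\,\mu_i<0\}.$$
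Hence $[\sigma]$ is an integral combination of the $[\sigma_i]$ and of classes of lower dimensional simplices with vertices among $q$ and the $p_i$. The induction hypothesis applies to all of these.
\end{proof}

The proof is an algorithm for computing $s(P)$.

\section{Polar parts and Dehn invariants}

We now construct the invariants and prove that they are complete up to torsion.

\subsection{The local algebras}

At a primitive $N$-th root of unity, the function $z^a/(1-z^a)$ has a pole if $N\,|\,a$. Otherwise it has a value which depends only on $a$ modulo $N$. The following algebra imitates these values.

\begin{defn}\label{de:T}
Let $T(N)$ be the commutative ring with generators $\xi_a$, $0\neq a\in\Z/N$, and $\theta_b$, $b\in\Z/N$, and relations
\begin{gather}
\theta_{-b}=\theta_b,\qquad\theta_b\theta_c=\theta_b\theta_{b+c},\qquad\xi_a\theta_b=\xi_a\theta_{a+b},\label{eq:T1}\\
\xi_a\xi_b=\xi_{a+b}\,(\xi_a+\xi_b+\theta_a)\quad\text{ if }a+b\neq0,\label{eq:T2}\\
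\xi_a+\xi_{-a}+\theta_a=0.\label{eq:T3}
\end{gather}
A monomial is {\bf primitive} if its subscripts generate $\Z/N$. Let $\calt_j(N)$ be the subgroup spanned by the primitive monomials of degree $j$.
\end{defn}

As for $R_n$, the group $\calt_j(N)$ is presented by these monomials and by the monomial multiples of the relations that involve them. This presentation is finite. For each primitive $N$-th root of unity $\zeta$ there is a ring homomorphism
$$\ev_\zeta:T(N)\otimes\Q\to\Q(\zeta),\qquad\xi_a\mapsto\frac{\zeta^a}{1-\zeta^a},\qquad\theta_b\mapsto1 .$$

\begin{exam}\label{ex:T}
\begin{enumerate}
\item We have $\calt_j(1)=\Z\,\theta_0^{\,j}$, and $\calt_0(N)=0$ for $N>1$.
\item For $N\geq3$, the group $\calt_1(N)$ is free on the $\xi_a$ and $\theta_a$, where $a$ runs through representatives of $(\Z/N)^\times/\pm1$.
\item Let $p\geq5$ be prime. In degree two we can drop the subscript of $\theta$. With $c_a=\xi_a+\theta/2$, the relations of $\calt_2(p)\otimes\Q$ become $c_{-a}=-c_a$ and
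$$c_ac_b+c_bc_{b'}+c_{b'}c_a+\theta^2/4=0\qquad\text{for }a+b+b'=0 .$$
Up to sign there are $(p^2-1)/8+(p-1)/2+1$ generators and $(p^2-1)/12$ relations. So the dimension is at least $p-1+(p-5)(p-7)/24$, while $\Q(\zeta)$ has dimension $p-1$.
\end{enumerate}
\end{exam}

\begin{remark}
Setting all $\theta_b=0$ turns Eqs.~\eqref{eq:T2} and \eqref{eq:T3} into relations between modular symbols. In this way $\calt_j(N)\otimes\Q$ maps onto the space $\mathcal M^-_j(\Z/N)\otimes\Q$ of \cite{KPT}.
\end{remark}

\subsection{Laurent expansions}

Fix $N$. Subscripts in $T(N)$ are read modulo $N$. For $a\geq1$ define the following elements of $(T(N)\otimes\Q)[[\e]]$:
$$e_a=\sum_{r\geq1}\frac{a^r\theta_0^{\,r-1}\e^r}{r!},\qquad E_a=1+\theta_0e_a=\exp(a\theta_0\e).$$
They satisfy $E_{a+b}=E_aE_b$ and $e_{a+b}=e_a+e_b+\theta_0e_ae_b$. Set
$$(p_a,q_a)=\begin{cases}(\xi_a,1),&N\nmid a,\\(1,0),&N\,|\,a,\end{cases}\qquad d_a=q_a-p_ae_a .$$
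The leading term of $d_a$ is $1$ or $-a\e$. So $d_a$ is invertible in the ring of Laurent series, and we can define $X_a=p_aE_a/d_a$. Thus
\begin{equation}\label{eq:lead}
X_a=\xi_a\,(1+O(\e))\ \text{ if }N\nmid a,\qquad X_a=-\frac{1}{a\e}\,(1+O(\e))\ \text{ if }N\,|\,a .
\end{equation}

\begin{prop}\label{pp:laurent}
There is a ring homomorphism
$$\rho_N:R\to(T(N)\otimes\Q)((\e)),\qquad x_a\mapsto X_a,\qquad\theta_b\mapsto\theta_b .$$
For $X\in\calp_n$, the series $\ev_\zeta\rho_N(s(X))$ is the Laurent expansion of $\Ehr_X(\zeta e^{\e})$.
\end{prop}

\begin{proof}
For all $a\geq1$ and $b\in\Z$ we have
\begin{equation}\label{eq:absorb}
p_a\theta_b=p_a\theta_{a+b}.
\end{equation}
This is trivial if $N\,|\,a$, and is Eq.~\eqref{eq:T1} otherwise. Together with Eq.~\eqref{eq:T1} it shows that the relations \eqref{eq:R1} are preserved.

For Eq.~\eqref{eq:R2}, let $c=a+b$. Multiplying $X_aX_b-X_c(X_a+X_b+\theta_a)$ by the unit $d_ad_bd_c/E_c$ gives
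$$W=p_ap_bd_c-p_c\,(p_aE_ad_b+p_bE_bd_a+\theta_ad_ad_b).$$
Expanding the products, we find
$$p_aE_ad_b+p_bE_bd_a+\theta_0d_ad_b=p_aq_b+p_bq_a+\theta_0q_aq_b-p_ap_be_c .$$
By Eq.~\eqref{eq:absorb}, $\theta_a-\theta_0$ is annihilated by $p_a$. It is also annihilated by $p_bp_c$, since $a=c-b$. Hence
$$p_c(\theta_a-\theta_0)d_ad_b=p_c(\theta_a-\theta_0)q_aq_b .$$
Substituting these two identities into $W$, the terms in $e_c$ cancel and we get
$$W=p_ap_bq_c-p_c\,(p_aq_b+p_bq_a+\theta_aq_aq_b).$$
If $N$ divides none of $a,b,c$, this vanishes by Eq.~\eqref{eq:T2}. If $N$ divides only $c$, it vanishes by Eq.~\eqref{eq:T3}. If $N$ divides only $b$, it equals $\xi_a-\xi_c=0$, and similarly if $N$ divides only $a$. If $N$ divides all three, every term is zero. So $\rho_N$ is well defined.

Finally, in both cases of the definition, $\ev_\zeta(X_a)=z^a/(1-z^a)$ with $z=\zeta e^\e$. The last assertion follows from Eq.~\eqref{eq:ehr}.
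\end{proof}

Give $\e$ the degree $-1$. Then $X_a$ is homogeneous of degree $1$, so for $y\in R_n$ the coefficient of $\e^{-k-1}$ in $\rho_N(y)$ has degree $n-k$. It is a combination of primitive monomials. Indeed, $X_a$ is a multiple of $\xi_a$ when $N\nmid a$, so every subscript of a monomial which is nonzero modulo $N$ appears in all the terms of its expansion.

\begin{defn}\label{de:dehn}
For $N\geq1$ and $0\leq k\leq n$, the {\bf Dehn invariant}
$$\delta_{N,k}:K_n\to\calt_{n-k}(N)\otimes\Q$$
sends $y$ to the coefficient of $\e^{-k-1}$ in $\rho_N(y)$. We write $\delta=(\delta_{N,k})_{N,k}$.
\end{defn}

Thus $\delta$ consists of the polar parts of all the expansions. By Eq.~\eqref{eq:lead}, a monomial contributes to $\delta_{N,k}$ only if at least $k+1$ of its factors $x_a$ have $N\,|\,a$. In particular each $y\in K_n$ has only finitely many nonzero invariants. Proposition~\ref{pp:heights} gives a more precise statement.

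\begin{coro}\label{co:support}
For a rational polytope $P$, we have $\delta_{N,k}(P)=0$ unless $N$ divides the denominator of a vertex of $P$.
\end{coro}

\begin{remark}
Let $\sigma$ be an open smooth simplex in which exactly $k+1$ vertices have denominators $a_0,\dots,a_k$ divisible by $N$, and let $F$ be the face which they span. Then $\delta_{N,k}(\sigma)$ is $(-1)^{k+1}/(a_0\cdots a_k)$ times the product of the remaining factors of $s(\sigma)$, reduced modulo $N$. The first factor is a normalized volume of $F$. The second is the symbol of the transverse lattice cone along $F$, in the sense of \cite{GPZ}. This is the shape of the classical Dehn invariant. We also have $\delta_{1,n}=(-1)^{n+1}n!\,\vol$.
\end{remark}

\begin{exam}
The intervals $P=[\frac15,\frac65]$ and $Q=[\frac25,\frac75]$ have the same Ehrhart function \cite{EHS}. Subdivide $P$ at $\frac14,\frac13,\frac12,1$ and $Q$ at $\frac12,1,\frac43$. The terms containing $x_5$ are $x_5(2\theta_1+x_4+x_1)$ in $s(P)$ and $x_5(2\theta_2+x_2+x_3)$ in $s(Q)$. By Eq.~\eqref{eq:T3}, $\delta_{5,0}(P)=-\theta_1/5$ and $\delta_{5,0}(Q)=-\theta_2/5$. These differ by Example~\ref{ex:T}.(b).
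\end{exam}

\subsection{Completeness}

For $N\geq1$ and $-1\leq k\leq n$, let $F_{N,k}\subset R_n$ be spanned by the monomials in which every factor $x_a$ has $a\leq N$, and $x_N$ occurs at most $k+1$ times. Then $F_{1,-1}=0$ and $F_{N,-1}=F_{N-1,n}$. With the lexicographic order on the pairs $(N,k)$, this is an increasing filtration whose union is $R_n$.

\begin{prop}\label{pp:graded}
Let $N\geq1$ and $0\leq k\leq n$.
\begin{enumerate}
\item The invariant $\delta_{N,k}$ vanishes on $F_{N,k-1}$.
\item There is a surjective homomorphism $\lambda:\calt_{n-k}(N)\to F_{N,k}/F_{N,k-1}$ such that
$$\delta_{N,k}(\lambda(\tau))=(-1/N)^{k+1}\,\tau\qquad\text{in }\calt_{n-k}(N)\otimes\Q .$$
\end{enumerate}
\end{prop}

\begin{proof}
(a) A monomial spanning $F_{N,k-1}$ has at most $k$ factors $x_a$ with $N\,|\,a$.
\smallskip

\noindent
(b) Let $\tau$ be a primitive monomial of degree $n-k$ in the generators of $T(N)$. Form $\tilde\tau$ by replacing each $\xi_a$ by $x_a$, with the representative $0<a<N$, and by lifting the subscripts of the $\theta_b$ to $\Z$. Put $\lambda(\tau)=x_N^{k+1}\tilde\tau$. This monomial is primitive. It does not depend on the lifts, because $x_N\theta_b=x_N\theta_{b+N}$. We check that $\lambda$ respects the relations modulo $F_{N,k-1}$.

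The relations \eqref{eq:T1} follow from Eq.~\eqref{eq:R1}. For Eq.~\eqref{eq:T3}, we have by Eq.~\eqref{eq:R2}
\begin{equation}\label{eq:line}
x_N\,(x_a+x_{N-a}+\theta_a)=x_ax_{N-a}.
\end{equation}
For Eq.~\eqref{eq:T2}, let $0<a,b<N$. If $a+b<N$, the relation already holds in $R$. If $a+b>N$, put $c=a+b-N$, so that $0<c<N$ and $a+b=N+c$. Applying Eq.~\eqref{eq:R2} to $x_ax_b$ and to $x_Nx_c$ gives
\begin{align*}
x_ax_b\,(x_N+x_c+\theta_N)&=x_{a+b}\,(x_a+x_b+\theta_a)(x_N+x_c+\theta_N)\\
&=x_Nx_c\,(x_a+x_b+\theta_a).
\end{align*}
Therefore
\begin{equation}\label{eq:flip}
x_N\,\big(x_ax_b-x_c(x_a+x_b+\theta_a)\big)=-x_ax_b\,(x_c+\theta_N).
\end{equation}
The right hand sides of Eqs.~\eqref{eq:line} and \eqref{eq:flip} involve only factors $x_i$ with $i<N$. So after multiplication by $x_N^k$ and by the lift of a monomial, they lie in $F_{N,k-1}$. Hence $\lambda$ is well defined.

Every monomial spanning $F_{N,k}$ either lies in $F_{N,k-1}$ or has the form $x_N^{k+1}\tilde\tau$. So $\lambda$ is surjective. The formula for $\delta_{N,k}(\lambda(\tau))$ follows from Eq.~\eqref{eq:lead}.
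\end{proof}

Let $m(n,d)$ be the product of the exponents of the torsion subgroups of the groups $\calt_j(N)$, for $0\leq j\leq n$ and $1\leq N\leq d$. It can be computed from the presentations by means of Smith normal forms.

\begin{theorem}\label{thm:complete}
\begin{enumerate}
\item The map $\delta$ induces an isomorphism
$$K_n\otimes\Q\longrightarrow\bigoplus_{N\geq1}\bigoplus_{k=0}^n\calt_{n-k}(N)\otimes\Q .$$
\item If $y\in F_{d,n}$ and $\delta(y)=0$, then $m(n,d)\,y=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (b). Suppose that $y\in F_{N,k}$ and $\delta(y)=0$. Write the class of $y$ modulo $F_{N,k-1}$ as $\lambda(\tau)$. By Proposition~\ref{pp:graded}, $\tau$ vanishes in $\calt_{n-k}(N)\otimes\Q$, so it is a torsion element. Multiplying $y$ by the exponent of the torsion subgroup of $\calt_{n-k}(N)$ thus moves it into $F_{N,k-1}$. Starting from $F_{d,n}$ and descending the filtration, we reach $F_{1,-1}=0$.

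This also proves the injectivity in (a). By Proposition~\ref{pp:graded}.(a), $\delta$ maps $F_{N,k}\otimes\Q$ into the sum of the summands indexed by the pairs $(N',k')\leq(N,k)$. By Proposition~\ref{pp:graded}.(b), the projection to the summand $(N,k)$ is onto. Surjectivity follows by induction on $(N,k)$.
\end{proof}

\subsection{Small denominators}

For $N\leq4$ the universal coefficients carry no more information than their numerical values.

\begin{lemma}\label{lem:small}
Let $N\leq4$ and $j\geq0$. Then $\calt_j(N)$ is torsion free, and $\ev_\zeta$ is injective on $\calt_j(N)\otimes\Q$.
\end{lemma}

\begin{proof}
It suffices to find generators of $\calt_j(N)$ whose images under $\ev_\zeta$ are linearly independent over $\Q$. By Example~\ref{ex:T}.(a) we may assume that $N\geq2$ and $j\geq1$.

A primitive monomial then contains a factor $\xi_{\pm1}$ or $\theta_{\pm1}$. By Eq.~\eqref{eq:T1}, all the $\theta_b$ act in the same way on primitive monomials. Since $\xi_{-1}=-\xi_1-\theta_1$, the group $\calt_j(N)$ is spanned by the products of $\xi_1$ and of $\theta_1$ with monomials of degree $j-1$.

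For $N=2$, Eq.~\eqref{eq:T3} reads $\theta_1=-2\xi_1$. So $\calt_j(2)$ is generated by $\xi_1^j$.

For $N=3$, Eq.~\eqref{eq:T2} with $a=b=1$ gives $\theta_1^2=-3\xi_1^2-3\xi_1\theta_1$. So $\calt_j(3)$ is generated by $\xi_1^j$ and $\xi_1^{j-1}\theta_1$.

For $N=4$, Eq.~\eqref{eq:T3} with $a=2$ shows that every $\theta_b$ acts on primitive monomials as $-2\xi_2$. Eq.~\eqref{eq:T2} gives $\xi_1^2=\xi_2(2\xi_1+\theta_1)$. So $\calt_j(4)$ is generated by $\xi_2^{j-1}\xi_1$ and $\xi_2^{j-1}\theta_1$.

The numbers $\ev_\zeta(\xi_a)$ are nonzero, and $\ev_\zeta(\xi_1)$ is not real for $N=3,4$. This gives the required independence.
\end{proof}

\section{Cancellation properties}

In this section we show that equicomplementable sets are equidecomposable, provided they are large near points of every denominator.

\subsection{Full sets}

A set $X\in\calp_n$ is {\bf full} if the closure of its interior contains a point of every denominator. For polytopes this agrees with the definition in the introduction. Fullness is invariant under $\approx$, because the closure of the interior is the union of the closures of the $n$-dimensional simplices in any partition. We write $X\preceq Y$ if $X$ is equidecomposable with a subset of $Y$. All boxes, cubes and intervals below are rational, and we assume $n\geq2$ until Theorem~\ref{thm:cancel}.

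We need two elementary facts. First, a nonempty open set contains points of all sufficiently large denominators. Indeed, an interval of length $\eta N$ contains $\eta\varphi(N)+O(2^{\omega(N)})$ integers prime to $N$, where $\varphi$ is Euler's function and $\omega(N)$ counts the prime divisors of $N$.

Second, $G$ acts transitively on the points of denominator $N$. Indeed, such a point can be moved to $(a,0,\dots,0)/N$ with $a$ prime to $N$, then to $(a,N,0,\dots,0)/N$, and then to $(1,0,\dots,0)/N$.

\begin{lemma}\label{lem:disjoint}
Two full sets $X$ and $Y$ contain disjoint full subsets $X'\subset X$ and $Y'\subset Y$ of arbitrarily small volume.
\end{lemma}

\begin{proof}
Choose a small closed box $B_0$ in the interior of $X$. It contains points of all denominators at least $N_1$, say. Choose a small closed box $B'$ in the interior of $Y$ which is disjoint from $B_0$ and contains no point of denominator less than $N_1$. Then $X\setminus B'$ is full. The box $B'$ contains points of all denominators at least $N_2$, say. Choose a closed box $B\subset B_0$ containing no point of denominator less than $N_2$. Then $Y\setminus B$ is full.

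Only finitely many denominators are missing from $B$ or from $B'$. For each of them choose an open $n$-simplex in $X\setminus B'$ and one in $Y\setminus B$, both with a vertex of that denominator. By narrowing these simplices and shrinking them towards the chosen vertices, we make them small and pairwise disjoint. Let $X'$ be the union of $B$ and the simplices of the first kind, and $Y'$ the union of $B'$ and those of the second kind.
\end{proof}

\subsection{Comparison of volumes}

The group $G$ has no small translations. We use shears as a substitute.

\begin{lemma}\label{lem:shear}
Let $D,A\in\calp_{n-1}$ with $\vol D<\vol A$. There is a set $\Sigma\subset\Q$, closed and discrete in $\R$, such that $D\times J\preceq A\times J$ for every finite union $J$ of closed intervals disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
Cover $D$ by closed cubes $B_1,\dots,B_r$ of side $u$, in such a way that $A$ contains disjoint open cubes $B'_1,\dots,B'_r$ of side $u'>u$. Let $\Sigma$ be the set of rational numbers of denominator at most $1/(u'-u)$. For $t\in\R\setminus\Sigma$, the group $\Z+\Z t$ meets every open interval of length $u'-u$. So there are $v_i,w_i\in\Z^{n-1}$ with $B_i+tv_i+w_i\subset B_i'$.

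The same vectors work in a neighbourhood of $t$. By compactness, $J$ can be partitioned into finitely many intervals on each of which one choice of vectors works. Over each of these, apply the maps $(y,t)\mapsto(y+tv_i+w_i,t)$, which lie in $G$, to a partition of $D$ subordinate to the cubes $B_i$.
\end{proof}

\begin{prop}\label{pp:compare}
Let $D,A\in\calp_n$. If $A$ is full and $\vol A>n\vol D$, then $D\setminus F\preceq A$ for some finite set $F\subset\Q^n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:disjoint} there is a full set $A_0\subset A$ with $\vol(A\setminus A_0)>n\vol D$. Cover $D$ by finitely many closed cubes of the same side. If the side is small enough, we can assign to each such cube $B$ and each $i\in\{1,\dots,n\}$ a slightly larger open cube $B'\subset A\setminus A_0$, in such a way that all the assigned cubes are disjoint.

We claim that for given $B$ and $i$ there is a finite set $\Sigma_i\subset\Q$ with the following property. If $J$ is a finite union of closed intervals in the $i$-th side of $B$ which avoids $\Sigma_i$, then the part of $B$ with $i$-th coordinate in $J$ is $\preceq B'$. Take $i=n$, say, and write $B=B_1\times B_*\times B_n$ and $B'=B_1'\times B_*'\times B_n'$, where the middle factors have dimension $n-2$. Apply Lemma~\ref{lem:shear} to $B_*\times B_n$ and $B'_*\times B'_n$, with the first coordinate as the parameter. We obtain a finite union $I\subset B'_1$ of closed intervals, of total length greater than that of $B_1$, such that $I\times B_*\times B_n\preceq B'$. Next apply the lemma to $B_1\times B_*$ and $I\times B_*$, with the last coordinate as the parameter. For $J\subset B_n$ avoiding a finite set $\Sigma_n\subset B_n$, this gives
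$$B_1\times B_*\times J\ \preceq\ I\times B_*\times J\ \preceq\ B',$$
which proves the claim.

Let $F$ be the union, over all $B$, of the finite sets $\Sigma_1\times\cdots\times\Sigma_n$. For a rational $r>0$, let $U_r$ be the union of the open cubes of radius $r$ centred at the points of $F$. A point of $B\setminus U_r$ has some coordinate $i$ at distance at least $r$ from $\Sigma_i$. So the claim shows that $D\setminus U_r\preceq A\setminus A_0$ for every $r$. It remains to prove that $U_r\setminus F\preceq A_0$ for small $r$.

For each $p\in F$, choose an open $n$-simplex in $A_0$ with a vertex of denominator $\den(p)$, so that these simplices are disjoint. We show that a punctured neighbourhood of $p$ is $\preceq$ the simplex chosen for $p$. By transitivity we may assume that the vertex is $p$ itself. Let $C$ be the open tangent cone of the simplex at $p$.

Choose linearly independent integral vectors $v_1,\dots,v_n\in C$. Choose linearly independent integral linear forms $\ell_1,\dots,\ell_n$ with $\ell_i(v_i)=0$, by rescaling the dual basis and permuting it cyclically. The $2n$ closed cones
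$$W_i^\pm=\{u\in\R^n\,|\,\pm\ell_i(u)=\max_j|\ell_j(u)|\}$$
cover $\R^n$. If $t$ is a multiple of $\den(p)$, the map
$$p+u\longmapsto p+u\pm t\,\ell_i(u)\,v_i$$
lies in $G$. For large $t$ it carries the directions in $W_i^\pm\setminus\{0\}$ into an arbitrarily narrow cone around $v_i$, and it preserves the sign of $\ell_i(u)$. So the $2n$ images are disjoint and lie in $p+C$. After intersecting the cones with a small neighbourhood of $p$, the images lie in the simplex, as required.
\end{proof}

\subsection{The cancellation theorem}

\begin{theorem}\label{thm:cancel}
Let $n\geq1$ and let $X,Y\in\calp_n$ be full. If $[X]=[Y]$ in $K_n$, then $X\approx Y$.
\end{theorem}

\begin{proof}
For $n=1$, the class of a set under $\approx$ is given by the number of its points in each $G$-orbit. This is a step function on $[0,\frac12]$, so cancellation is clear.

Let $n\geq2$, and let $f:X\sqcup Z\to Y\sqcup Z$ be the bijection given by an equidecomposition. We have $\vol X=\vol Y>0$. Cutting $Z$ into pieces and cancelling them one at a time, we may assume that $(n+1)\vol Z<\vol X$.

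By Lemma~\ref{lem:disjoint}, there is a full set $B\subset Y$ of small volume which is disjoint from a full subset of $f(X)$. Then $X\setminus f^{-1}(B)$ is full, and its volume exceeds $n\vol Z$. By Proposition~\ref{pp:compare} it contains a set $E\approx Z\setminus F$, where $F\subset Z$ is finite. The set $Y\setminus f(E)$ contains $B$, so it is full, and its volume also exceeds $n\vol Z$. After enlarging $F$ and shrinking $E$ accordingly, we find $E'\subset Y\setminus f(E)$ with $E'\approx Z\setminus F$.

The sets $f(E)$ and $E'$ are disjoint and equidecomposable. Compose $f$ with the involution of $Y\sqcup Z$ which exchanges them. The result maps $E$ onto $E'$, so $(X\setminus E)\sqcup Z\approx(Y\setminus E')\sqcup Z$. This says that $X\sqcup F\approx Y\sqcup F$.

Finally we cancel the points of $F$ one at a time. Let $g:X\sqcup\{z\}\to Y\sqcup\{z\}$ be given by an equidecomposition. If $g(z)=z$, restrict $g$ to $X$. Otherwise restrict it and redefine it at the point $g^{-1}(z)$ to take the value $g(z)$.
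\end{proof}

\section{Scissors congruence for rational polytopes}

We can now assemble the results. Part (a) of the Main Theorem is Theorem~\ref{thm:complete}.(a), and it has the following consequence.

\begin{coro}\label{co:val}
Let $V$ be a $\Q$-vector space and let $\phi:\calp_n\to V$ be $G$-invariant and additive on disjoint unions. There are unique linear maps $\phi_{N,k}:\calt_{n-k}(N)\otimes\Q\to V$ such that
$$\phi=\sum_{N\geq1}\sum_{k=0}^n\phi_{N,k}\,\delta_{N,k}.$$
Every family of linear maps $\phi_{N,k}$ arises in this way.
\end{coro}

The next theorem is part (b).

\begin{theorem}\label{thm:main}
Let $P,Q\subset\R^n$ be rational polytopes whose vertices have denominators at most $d$, and let $m=m(n,d)$. The following are equivalent.
\begin{enumerate}
\item $\delta_{N,k}(P)=\delta_{N,k}(Q)$ for all $N\leq d$ and $0\leq k\leq n$.
\item $P^{\sqcup r}$ and $Q^{\sqcup r}$ are equicomplementable for some $r\geq1$.
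\item $P^{\sqcup m}$ and $Q^{\sqcup m}$ are equicomplementable.
\end{enumerate}
If $P$ is full, they are also equivalent to $P^{\sqcup m}\approx Q^{\sqcup m}$.
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) because $\delta$ takes values in a $\Q$-vector space. Assume (a). By Proposition~\ref{pp:heights}, $y=[P]-[Q]$ lies in $F_{d,n}$, and by Corollary~\ref{co:support} we have $\delta(y)=0$. So $my=0$ by Theorem~\ref{thm:complete}.(b), which is (c).

Suppose that (c) holds and that $P$ is full. The volume and the number of points of each denominator are additive and $G$-invariant, so $Q$ is full too. Theorem~\ref{thm:cancel} then gives $P^{\sqcup m}\approx Q^{\sqcup m}$. The converse is trivial.
\end{proof}

Condition (a) is a finite computation, so it can be decided whether some multiples of two given rational polytopes are equicomplementable. When $P$ is not full, Theorem~\ref{thm:cancel} still shows that one standard $n$-simplex can serve as the complement. We end with part (c).

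\begin{theorem}\label{thm:four}
Let $P,Q\subset\R^n$ be rational polytopes whose vertices have denominators at most $4$. They are equicomplementable if and only if they have the same Ehrhart function. If $P$ is full, this holds if and only if $P\approx Q$. Both statements fail for every $n\geq1$ when $4$ is replaced by $5$.
\end{theorem}

\begin{proof}
Equicomplementable sets have the same Ehrhart function. Conversely, if $\Ehr_P=\Ehr_Q$, then $\ev_\zeta\delta_{N,k}(P)=\ev_\zeta\delta_{N,k}(Q)$ by Proposition~\ref{pp:laurent}. Lemma~\ref{lem:small} shows that $\delta_{N,k}(P)=\delta_{N,k}(Q)$ for $N\leq4$, and that $m(n,4)=1$. The first two statements follow from Theorem~\ref{thm:main}.

For the last one, take the full polytopes
$$P=[\tfrac15,\tfrac65]\times[0,1]^{n-1},\qquad Q=[\tfrac25,\tfrac75]\times[0,1]^{n-1},$$
which have the same Ehrhart function. We separate them by an invariant of the kind used in \cite{TW1}. For $X\in\calp_n$ consider
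$$\sum_L\int_L\big(2\cdot 1_X-1_X^+-1_X^-\big).$$
Here $L$ runs through the $G$-orbit of the hyperplane on which the first coordinate is $\frac15$, the functions $1_X^\pm$ are the limits of $1_X$ from the two sides of $L$, and the measure on $L$ is normalized by the lattice. The sum is finite, additive and $G$-invariant. A hyperplane $\{\ell=c\}$, with $\ell$ a primitive integral form, lies in the orbit if and only if $c\equiv\pm\frac15$ modulo $\Z$. So the invariant equals $2$ on $P$ and $0$ on $Q$. Hence no multiples of $P$ and $Q$ are equicomplementable, and $\delta(P)\neq\delta(Q)$.
\end{proof}

\end{document}
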